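\documentclass{article}
\usepackage{amsmath,amssymb}

\makeatletter
\@addtoreset{equation}{section}
\makeatother
\renewcommand{\theequation}{\thesection.\arabic{equation}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]

\def\B{{\cal B}}
\def\et#1{\tilde{e}_{#1}}
\def\ft#1{\tilde{f}_{#1}}
\def\geh{\mathfrak{g}}
\def\La{\Lambda}
\def\la{\lambda}
\def\ot{\otimes}
\def\ol{\overline}
\def\veps{\varepsilon}
\def\vphi{\varphi}
\def\Z{{\bf Z}}
\def\hgt{\mathop{\rm ht}\nolimits}
\def\Cat{\mathop{\rm Cat}\nolimits}
\def\Proof{\noindent{\sl Proof.}\quad}
\def\qed{~\rule{1mm}{2.5mm}\medskip}

\begin{document}

\title{Demazure Characters and Restricted Sums\\
at Integral and Admissible Levels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We study the alternating sums of Demazure characters that truncate the
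branching functions of affine cosets. At integral levels we prove the
conjecture of Kuniba, Misra, Okado, Takagi and Uchiyama which identifies
them with sums over restricted paths. At admissible levels they
generalize the Forrester--Baxter polynomials, and we show that they are
not positive in general. Negative coefficients occur in truncated
characters of $W$-algebra minimal models for every simply laced algebra
other than $sl_2,\ldots,sl_7$ and $so_8$. They also occur for the
symmetric square perfect crystals of types $B$, $C$ and $D$ in
sufficiently large rank.
\end{abstract}

\setcounter{section}{-1}

\section{Introduction}

Let $\geh$ be an affine Lie algebra and $V$ a Demazure submodule of an
integrable highest weight module $V(\La)$. Let $\nu-\rho$ be an admissible
weight in the sense of Kac and Wakimoto, and $W(\nu)$ its integral Weyl
group. This paper concerns the Laurent polynomials
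\begin{equation}
X(V;\nu,\eta)=\sum_{y\in W(\nu)}\det y\;
\sum_{n\in\Z}\bigl(\dim V_{y\eta-\nu-n\delta}\bigr)\,q^n .
\label{X}
\end{equation}
As $V$ grows to $V(\La)$ they converge to the branching functions of
$L(\nu-\rho)\ot V(\La)$ \cite{KW}, whose coefficients are nonnegative.
The question is whether (\ref{X}) itself is a sum over a set of paths,
as the corner transfer matrix method would suggest.

For integral $\nu$ this question was studied by Kuniba, Misra, Okado,
Takagi and Uchiyama \cite{KMOTU}. They identified (\ref{X}) with a
restricted one dimensional sum (1dsum), assuming a conjecture on strings
in a perfect crystal. Schilling and Shimozono \cite{SS} then proved such
formulae for the infinite families of affine algebras by an involution.
For this they checked the required decomposition case by case for certain
crystals of level one and two. In Remark 2.2 of \cite{KMOTU} it is
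observed that the formula is a finite version of the integral case of the
theorem of Kac and Wakimoto. The non-integral case corresponds to
non-unitary lattice models. For $A^{(1)}_1$ at level one, (\ref{X}) is
among the configuration sums of Forrester and Baxter \cite{FB}, which
count partitions with prescribed hook differences \cite{Hook}. Higher rank
and fused versions are studied in \cite{N}, \cite{SW} and \cite{TP}.

In section 2 we prove the conjecture of \cite{KMOTU} by an argument that
does not depend on the type or on the perfect crystal. Our main results
are in sections 3 and 4. They show that the same picture is false at
admissible levels, even for $\nu$ in the dominant chamber. In section 3
we take $\La=\La_0$ and $\geh$ simply laced, so that the limits are
characters of minimal models of principal $W$-algebras. We construct
truncations which agree to any prescribed order with
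\[
\frac{1}{(q)_\infty^{\,r-1}}\left(\frac1{1-q}-Nq\right),
\qquad N=4\mbox{ or }5,
\]
where $r$ is the rank. This series is not positive at $q=1/2$, so it has a
negative coefficient. The construction covers $A_r$ $(r\ge7)$, $D_r$
$(r\ge5)$, $E_6$, $E_7$ and $E_8$. (See Table 1.) In section 4 we obtain
negative coefficients in closed form for tensor powers of a single perfect
crystal, at all sufficiently large admissible levels with sufficiently
large odd denominator. In these cases no set of paths with any energy
statistic has (\ref{X}) as its generating function. We do not determine
all the cases in which (\ref{X}) is positive. What remains open is
described in section 5.

Related failures of positivity for Demazure characters of finite type $A$
were found recently by Hodges \cite{Ho} and Alexandersson \cite{Al}.
We do not use their results.

\section{Demazure modules and admissible weights}

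\subsection{Demazure crystals}

We follow the notation of \cite{KMOTU} and \cite{Kac}. Thus
$\alpha_i,h_i,\La_i,r_i$ $(i\in I)$ are the simple roots, simple coroots,
fundamental weights and simple reflections. $P$ is the weight lattice,
$W$ the Weyl group, $\delta$ the null root and $c$ the canonical central
element. A bar refers to the finite dimensional algebra $\ol{\geh}$
obtained by removing the node $0$. We put
$(q)_n=\prod_{i=1}^n(1-q^i)$.

Let $\B(\La)$ be the crystal of $V(\La)$, with highest weight element
$u_\La$. We use the following results of Kashiwara \cite{Ka}. The
character of the Demazure module $V_w(\La)$ is that of a subset
$\B_w(\La)$, and these subsets exhaust $\B(\La)$. One has
$\B_1(\La)=\{u_\La\}$ and
\begin{equation}
\B_{w}(\La)=\bigcup_{n\ge0}\ft{i}^{\,n}\B_{r_iw}(\La)\setminus\{0\}
\qquad\mbox{if }r_iw\prec w .
\label{rec}
\end{equation}
Moreover, for any $i$-string $S$ and any $w\in W$,
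\begin{equation}
\B_w(\La)\cap S\mbox{ is empty, the top element of $S$, or $S$.}
\label{string}
\end{equation}

Let $B$ be a perfect crystal of level $l$ and $\xi$ a dominant integral
weight of level at least $l$. If $|I|\ge3$, then
\begin{equation}
\B(\xi)\ot B\mbox{ is a disjoint union of highest weight crystals.}
\label{decomp}
\end{equation}
This is due to \cite{KMN}; see section 2.5 of \cite{OSS} for the statement
in this form. When $\xi$ has level $l$, it is the isomorphism on which the
path realization in \cite{KMOTU} is based.

\subsection{Admissible weights}

Outside section 2, $\geh$ is untwisted and long roots have square length
$2$. Let $p$ and $u$ be coprime positive integers, with $u$ odd in types
$B$ and $C$. We say that $\nu$ is {\em of type} $(p,u)$ if
\[
u\nu\in P,\qquad \langle c,\nu\rangle=p/u,\qquad
\langle h_i,\nu\rangle>0\quad(i\in I).
\]
In the types considered below, $\nu-\rho$ is then an admissible weight of
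level $p/u-h^\vee$. Let $\Delta(\nu)$ be the set of real roots $\beta$ with
$\langle\beta^\vee,\nu\rangle\in\Z$. It is an affine root system, and its
Weyl group is $W(\nu)$. A root of $\Delta(\nu)$ is positive exactly when
$\langle\beta^\vee,\nu\rangle>0$. In particular it is a simple root of
$\Delta(\nu)$ if $\langle\beta^\vee,\nu\rangle=1$.

In (\ref{X}) we always take $\eta\in\nu+\La+\sum_i\Z\alpha_i$ with
$\langle\beta^\vee,\eta\rangle>0$ for all positive $\beta\in\Delta(\nu)$.
By \cite{KW}, $X(V(\La);\nu,\eta)$ is the branching function of
$L(\eta-\rho)$ in $L(\nu-\rho)\ot V(\La)$, where $q=e^{-\delta}$.

Let $y=r_{\gamma_1}\cdots r_{\gamma_L}$ be a reduced expression in the
simple reflections of $W(\nu)$. The roots
$\gamma'_t=r_{\gamma_1}\cdots r_{\gamma_{t-1}}\gamma_t$ are positive roots
of $\Delta(\nu)$, and
\begin{equation}
\eta-y\eta=\sum_{t=1}^L\langle\gamma_t^\vee,\eta\rangle\,\gamma'_t .
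\label{tel}
\end{equation}
Since $y$ is an isometry, we have
\begin{equation}
|y\eta-\nu|^2=|\eta-\nu|^2+2E(y),\qquad
E(y)=(\nu,\eta-y\eta)
=\sum_{t=1}^L\langle\gamma_t^\vee,\eta\rangle\,(\nu,\gamma'_t).
\label{E}
\end{equation}
Every term of the last sum is positive.

\section{Integral levels}

Let $B$ be a perfect crystal of level $l$. As in \cite{KMOTU}, a pair
$(\xi,b)$ with $b\in B$ is called admissible if
$\veps_i(b)\le\langle h_i,\xi\rangle$ for all $i\in I$. The following is
Conjecture 2.1 of \cite{KMOTU}, extended to all the levels at which it is
used there.

\begin{theorem}\label{th:string}
Let $\xi$ be a dominant integral weight of level at least $l$. Assume
(\ref{decomp}), which is automatic if $|I|\ge3$. Then the set of $b\in B$
such that $(\xi,b)$ is not admissible is a disjoint union of sets of the
form
\[
\{\ft{i}^{\,t}b'\mid 0\le t\le\vphi_i(b')\},\qquad
i\in I,\quad b'\in B,\quad \veps_i(b')=\langle h_i,\xi\rangle+1 .
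\]
\end{theorem}

By the {\em tail} of a string we mean the string with its top element
removed. The theorem rests on one lemma.

\begin{lemma}\label{le:tail}
For any dominant integral $\La$, the set $\B(\La)\setminus\{u_\La\}$ is a
disjoint union of tails of strings.
\end{lemma}

\Proof
List the elements of $W$ in order of nondecreasing length. For
$x\in\B(\La)$ let $w(x)$ be the first $w$ in the list with
$x\in\B_w(\La)$. For each $w\ne1$ fix $i(w)\in I$ with $r_{i(w)}w\prec w$.

Let $x\neq u_\La$, and put $w=w(x)$ and $i=i(w)$. Then
$x\notin\B_{r_iw}(\La)$, so $\veps_i(x)>0$ by (\ref{rec}). Hence $x$ lies in
the tail of its $i$-string. By (\ref{string}), all elements $x'$ of this
tail belong to the same Demazure crystals. Therefore $w(x')=w$, and the
same tail is attached to $x'$. The tails attached in this way thus form a
partition.
\qed

\noindent{\em Proof of Theorem \ref{th:string}.}
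By (\ref{decomp}) and Lemma \ref{le:tail}, the elements of $\B(\xi)\ot B$
that are not highest weight elements are partitioned into tails. The
tensor product rule gives
\[
\veps_i(u_\xi\ot b)=\max\bigl(0,\veps_i(b)-\langle h_i,\xi\rangle\bigr).
\]
So $u_\xi\ot b$ is a highest weight element exactly when $(\xi,b)$ is
admissible. If $\veps_i(b)>\langle h_i,\xi\rangle$, then $\et{i}$ and
$\ft{i}$ act on the second factor of $u_\xi\ot b$. The tail of its
$i$-string is then $\{u_\xi\ot\ft{i}^{\,t}b'\mid0\le t\le\vphi_i(b')\}$,
where $b'$ is the element of the $i$-string of $b$ with
$\veps_i(b')=\langle h_i,\xi\rangle+1$. Thus a tail that meets
$u_\xi\ot B$ is contained in it and has the required form.
\qed

Consequently Proposition 2.7 of \cite{KMOTU} holds without the assumption
made there. In the notation of that paper, for
$V=V_{w^{(jd)}}(\la)$ it reads
\begin{equation}
X(V;\xi+\rho,\eta+\rho)=q^{-c_j}X_j(\ol{b}_{j+1},\xi+\la_j,\eta),
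\label{unitary}
\end{equation}
where $\xi$ and $\eta$ are dominant integral and $X_j$ is the restricted
1dsum. In particular the left hand side has nonnegative coefficients.

\section{Admissible levels: the basic module}

In this section $\ol{\geh}$ is simply laced of rank $r$ and Coxeter number
$h$. We write $\ol{\Delta}$ for its root system, $\ol{Q}$ for its root
lattice, and $\ol{Q}_+$ for the nonnegative combinations of simple roots.
The weights of $V(\La_0)$ are
\[
e(\mu,n)=\La_0+\mu-\bigl(\tfrac12|\mu|^2+n\bigr)\delta,
\qquad \mu\in\ol{Q},\quad n\ge0 .
\]
The multiplicity of $e(\mu,n)$ is the coefficient of $q^n$ in
$1/(q)_\infty^r$. We use the symbol $e(\mu,n)$ for $n<0$ as well, and note
that $|e(\mu,n)|^2=-2n$.

For dominant $\la\in\ol{Q}$, let $D(\la)$ be the $\ol{\geh}[t]$-submodule
generated by the extremal vector $v_\la$ of weight $e(\la,0)$. It is a
Demazure module. Its character is the unrestricted 1dsum of a tensor
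product of level one Kirillov--Reshetikhin crystals \cite{FL}, \cite{NS}.
Put
\[
M_{\la,\mu}(q)=\sum_{n\ge0}\bigl(\dim D(\la)_{e(\mu,n)}\bigr)q^n .
\]
Suppose $\eta-\nu=e(\mu,0)$. By (\ref{E}) we have
$y\eta-\nu=e(\mu_y,-E(y))$ for some $\mu_y\in\ol{Q}$. Hence
\begin{equation}
X(D(\la);\nu,\eta)=\sum_{y\in W(\nu)}\det y\;q^{E(y)}M_{\la,\mu_y}(q).
\label{XM}
\end{equation}
Replacing $M_{\la,\mu_y}$ by $1/(q)_\infty^r$ gives the branching function.
Up to a power of $q$, it is a character of the $(p,p+u)$ minimal model of
the principal $W$-algebra of $\ol{\geh}$ \cite{KW}, \cite{FKW}.

\subsection{Statement}

Fix a node $k\neq0$ and an integer $m$ as in Table 1. Let
$\beta_1,\ldots,\beta_N$ be the roots of height $m$ in which $\alpha_k$ has
coefficient $1$. They correspond to the connected subdiagrams with $m$
nodes that contain $k$, and all their coefficients are $0$ or $1$. Put
\begin{equation}
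F(q)=\frac{1}{(q)_\infty^{\,r-1}}\left(\frac1{1-q}-Nq\right).
\label{F}
\end{equation}

\begin{table}[h]
\caption{}
\begin{center}
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|c|ccc|l|}
\hline
$\ol{\geh}$ & $k$ & $m$ & $N$ & \multicolumn{1}{c|}{$F(q)$}\\
\hline
$A_7,\ A_8$ & $4$ & $4$ & $4$ & \\
$A_r\ (r\ge9)$ & $5$ & $5$ & $5$ & \\
$D_r\ (r\ge5)$ & trivalent & $3$ & $4$ &
$1+q+3q^2+3q^3+4q^4-4q^5-\cdots\quad(r=5)$\\
$E_6$ & trivalent & $3$ & $5$ & $1+q+q^2-9q^3-\cdots$\\
$E_7$ & trivalent & $3$ & $5$ & $1+2q+4q^2-3q^3-\cdots$\\
$E_8$ & trivalent & $3$ & $5$ & $1+3q+8q^2+8q^3-27q^4-\cdots$\\
\hline
\end{tabular}
\end{center}
\end{table}

\begin{theorem}\label{th:one}
Let $\ol{\geh}$ be as in Table 1 and let $d\ge1$. There are constants $p_0$
and $C$ with the following property. For all coprime $p\ge p_0$ and
$u\ge Cp$, there exist $\nu$ of type $(p,u)$, a weight $\eta$ as in section
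1.2, and a dominant $\la\in\ol{Q}$ such that
\[
X(D(\la);\nu,\eta)\equiv F(q)\pmod{q^{d+1}} .
\]
\end{theorem}

\begin{corollary}\label{co:neg}
Let $\ol{\geh}$ be simply laced and different from $sl_2,\ldots,sl_7$ and
$so_8$. If $p$ and $u/p$ are sufficiently large and $p,u$ are coprime, then
some character of the $(p,p+u)$ minimal model has a truncation
$X(D(\la);\nu,\eta)$ with a negative coefficient.
\end{corollary}

\Proof
The series $F$ converges for $|q|<1$ and has constant term $1$. At $q=1/2$
the second factor in (\ref{F}) equals $2-N/2\le0$. So $F$ has a negative
coefficient. Apply Theorem \ref{th:one} with $d$ equal to its degree.
\qed

For the proof of Theorem \ref{th:one} we need two lemmas.

\subsection{Stable multiplicities}

For $v=\sum_{i=1}^rv_i\alpha_i\in\ol{Q}_+$ put $(q)_v=\prod_i(q)_{v_i}$. Let
$\mathfrak{n}_-$ be the span of the negative root vectors $f_\alpha$
$(\alpha>0)$ of $\ol{\geh}$. The principal subspace of Feigin and
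Stoyanovsky \cite{FS} is
${\cal W}=U(\mathfrak{n}_-[t,t^{-1}])\,v_0\subset V(\La_0)$. Its character
is given by
\begin{equation}
\sum_{n\ge0}\bigl(\dim{\cal W}_{e(-v,n)}\bigr)q^n=\frac1{(q)_v}
\qquad(v\in\ol{Q}_+).
\label{FSchar}
\end{equation}
This is Corollary 5.1 of \cite{CLM}, with the positive and negative roots
of $\ol{\geh}$ interchanged.

\begin{lemma}\label{le:stable}
$M_{\la,\mu}=0$ unless $\la-\mu\in\ol{Q}_+$. For fixed $v\in\ol{Q}_+$ and
$d$, one has
\[
M_{\la,\la-v}(q)\equiv 1/(q)_v\pmod{q^{d+1}}
\]
as soon as $(\la,\alpha_1),\ldots,(\la,\alpha_r)$ are all sufficiently
large.
\end{lemma}

\Proof
The vector $v_\la$ is killed by $e_\alpha\ot t^n$ $(\alpha>0,\ n\ge0)$ and by
$\ol{\mathfrak h}\ot t^n$ $(n>0)$. Hence
$D(\la)=U(\mathfrak{n}_-[t])v_\la$, which gives the first assertion.

The translation by $-\la$ in $W$ lifts to a linear automorphism of
$V(\La_0)$. It sends the weight space $e(\mu,n)$ to $e(\mu-\la,n)$, and it
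conjugates $f_\alpha\ot t^n$ to a nonzero multiple of
$f_\alpha\ot t^{n-(\la,\alpha)}$. It therefore maps $D(\la)$ onto
$U(\mathfrak{n}_\la)v_0$, where $\mathfrak{n}_\la$ is spanned by the
$f_\alpha\ot t^n$ with $n\ge-(\la,\alpha)$. The finitely many weight spaces
${\cal W}_{e(-v,n)}$ with $n\le d$ are finite dimensional. They are thus
contained in $U(\mathfrak{n}_\la)v_0$ once all $(\la,\alpha_i)$ are large.
Now use (\ref{FSchar}).
\qed

\subsection{Choice of the weights}

Put $z=\ol{\rho}-m\ol{\La}_k$, and let $\ol{\Delta}'$ be the set of roots
orthogonal to $z$. For $\alpha\in\ol{\Delta}'$ we have
$(\ol{\La}_k,\alpha)=\hgt\alpha/m\ne0$. The roots of $\ol{\Delta}'$ with
$(\ol{\La}_k,\alpha)=1$ are exactly $\beta_1,\ldots,\beta_N$. Set
\[
R=\max(h,d),\qquad Z=\max_{\alpha\in\ol{\Delta}}|(z,\alpha)|,\qquad
T=(2R+1)\,|\ol{\Delta}| .
\]

\begin{lemma}\label{le:zeta}
Let $p>\max(2R,TZ)$ and $u\ge2mTZ$ be coprime. There is an integral weight
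$\zeta$ of $\ol{\geh}$ with the following properties.
\begin{itemize}
\item[(i)] $(\zeta,\alpha_i)\ge u/2m$ for $1\le i\le r$, and
$|(\zeta,\alpha)|<Ru$ for all $\alpha\in\ol{\Delta}$.
\item[(ii)] $(\zeta,\alpha)=u(\ol{\La}_k,\alpha)$ for
$\alpha\in\ol{\Delta}'$.
\item[(iii)] If $\alpha\in\ol{\Delta}$, $s\in\Z$, $|s|\le R$ and
$(\zeta,\alpha)\equiv su\pmod p$, then $\alpha\in\ol{\Delta}'$ and
$s=(\ol{\La}_k,\alpha)$.
\end{itemize}
\end{lemma}

\Proof
Take $\zeta=u\ol{\La}_k+\tau z$, where $\tau$ is one of the $T+1$ integers
$\lfloor u/m\rfloor,\ldots,\lfloor u/m\rfloor+T$. Then (ii) holds. Since
$\zeta=(u/m)\ol{\rho}+(\tau-u/m)z$, we have
\[
\bigl|(\zeta,\alpha)-(u/m)\hgt\alpha\bigr|\le TZ\le u/2m .
\]
This gives (i).

For $\alpha\in\ol{\Delta}'$, (iii) follows from (ii), because $u$ is prime
to $p$ and $|s-(\ol{\La}_k,\alpha)|\le2R<p$. For $\alpha\notin\ol{\Delta}'$
and fixed $s$, the congruence in (iii) holds for at most one of our values
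of $\tau$. Indeed, two values would give a nonzero multiple
$(\tau-\tau')(z,\alpha)$ of $p$ with absolute value at most $TZ<p$. There are
at most $T$ pairs $(\alpha,s)$, so some $\tau$ avoids all these congruences.
\qed

\subsection{Proof of Theorem \ref{th:one}}

Take $p_0>\max(2R,TZ)$ and $C\ge2mTZ$. The constant $C$ will be enlarged
at the end. Let $\zeta$ be as in Lemma \ref{le:zeta}. By (iii) with $s=0$,
no $(\zeta,\alpha)$ is divisible by $p$. Since the closed alcove is a
fundamental domain for the affine Weyl group, there is $\mu\in\ol{Q}$ with
\begin{equation}
0<|(p\mu-\zeta,\alpha)|<p\qquad(\alpha\in\ol{\Delta}).
\label{mu}
\end{equation}
Put
\[
\nu=\frac{p\mu-\zeta}{u}+\frac pu\,\La_0,\qquad \eta=\nu+e(\mu,0).
\]
By (\ref{mu}), $w\nu$ is of type $(p,u)$ for some $w\in\ol{W}$. The
character of $D(\la)$ is $\ol{W}$-invariant, so (\ref{X}) does not change
when $(\nu,\eta)$ is replaced by $(w\nu,w\eta)$. We may therefore work with
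$(\nu,\eta)$, calling a real root positive when its inner product with
$\nu$ is positive.

Write the real roots as
\[
\gamma(\alpha,n)=-\alpha+\bigl((\mu,\alpha)+n\bigr)\delta,\qquad
\alpha\in\ol{\Delta},\quad n\in\Z .
\]
A direct computation gives
\begin{equation}
(\nu,\gamma(\alpha,n))=\frac{(\zeta,\alpha)+np}{u},\qquad
(\eta,\gamma(\alpha,n))=(\nu,\gamma(\alpha,n))+n .
\label{pair}
\end{equation}
Let $\gamma=\gamma(\alpha,n)$ be a positive root of $\Delta(\nu)$, so that
$s=(\nu,\gamma)$ is a positive integer. Then
$(\zeta,\alpha)\equiv su\pmod p$, and there are two possibilities.
\begin{itemize}
\item[(a)] $s\le R$. By (iii) and (ii), $\alpha$ is a positive root of
$\ol{\Delta}'$ and $n=0$. Hence
$(\nu,\gamma)=(\eta,\gamma)=(\ol{\La}_k,\alpha)$.
\item[(b)] $s>R$. By (i), $n>0$. Hence $(\eta,\gamma)>R$.
\end{itemize}
In both cases $(\eta,\gamma)>0$, so $\eta$ satisfies the condition of
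section 1.2. Conversely, by (ii), every positive $\alpha\in\ol{\Delta}'$
gives a root $\gamma(\alpha,0)$ of kind (a). In particular the roots
$\gamma(\beta_a,0)$ have inner product $1$ with $\nu$, so they are simple
in $\Delta(\nu)$.

Now put
\[
v=\alpha_k+(d+1)\sum_{i\ne0,k}\alpha_i,\qquad \la=\mu+v .
\]
By (i) and (\ref{mu}), $(\mu,\alpha_i)>u/(2mp)-1\ge C/2m-1$. For large $C$
the weight $\la$ is therefore dominant, and Lemma \ref{le:stable} applies to
$v$ and to each $v-\beta_a$.

We evaluate (\ref{XM}) modulo $q^{d+1}$. If a reduced expression of $y$
involves a simple root of kind (b), then $E(y)>R\ge d$ by (\ref{E}), and the
term drops out. Otherwise all the roots $\gamma_t$ and $\gamma_t'$ in
(\ref{tel}) are of kind (a), because the roots $\gamma(\alpha,0)$ with
$\alpha\in\ol{\Delta}'$ form a root subsystem. Write
$\gamma'_t=\gamma(\alpha^{(t)},0)$. Then (\ref{tel}), (\ref{E}) and (a) give
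\[
\mu_y=\mu+\sum_t(\eta,\gamma_t)\,\alpha^{(t)},\qquad
E(y)=\sum_t(\eta,\gamma_t)\,(\ol{\La}_k,\alpha^{(t)})
=(\ol{\La}_k,\mu_y-\mu).
\]
So the coefficient of $\alpha_k$ in $\la-\mu_y$ is $1-E(y)$, and
$M_{\la,\mu_y}=0$ unless $E(y)\le1$. The only elements left are $y=1$ and
the reflections in $\gamma(\beta_a,0)$. For the latter, $E(y)=1$ and
$\mu_y=\mu+\beta_a$. Therefore
\[
X(D(\la);\nu,\eta)\equiv\frac1{(q)_v}-q\sum_{a=1}^N\frac1{(q)_{v-\beta_a}}
\pmod{q^{d+1}} .
\]
The coefficient of $\alpha_k$ is $1$ in $v$ and $0$ in $v-\beta_a$. All
other coefficients are at least $d$, and
$(q)_n\equiv(q)_\infty\pmod{q^{d+1}}$ for $n\ge d$. The right hand side is
thus congruent to $F(q)$.
\qed

\begin{remark}\rm
When $N=5$ and $d$ is large, the polynomial $X=X(D(\la);\nu,\eta)$ even takes
a negative value at $q=1/2$. Indeed, $W(\nu)$ is isomorphic to $W$ as a
Coxeter group, and $E(y)$ is at least the length of $y$. Let $W(q)$ be the
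Poincar\'e series of $W$, and let $G$ be the value of $W(q)/(q)_\infty^r$ at
$q=3/4$. By (\ref{XM}), the coefficients $x_n$ of $X$ satisfy
$\sum_n|x_n|(3/4)^n\le G$. So the terms of degree greater than $d$
contribute at most $(2/3)^dG$ at $q=1/2$. Hence $X(1/2)$ tends to
$F(1/2)<0$ as $d\to\infty$.
\end{remark}

\section{Admissible levels: symmetric square crystals}

The modules in section 3 mix all the fundamental crystals, and $p/u$ is
small there. We now show that neither feature is essential.

Let $\geh$ be $B^{(1)}_n$, $C^{(1)}_n$ or $D^{(1)}_n$, with
$\alpha_a=\epsilon_a-\epsilon_{a+1}$ for $1\le a<n$. In type $C$ we have
$\alpha_0=\delta-2\epsilon_1$ and we put $l=1$. In types $B$ and $D$ we have
$\alpha_0=\delta-\epsilon_1-\epsilon_2$ and we put $l=2$. The extremal
weights of $V(l\La_0)$ are
\begin{equation}
l\La_0+2\sum_ab_a\epsilon_a-\Bigl(\sum_ab_a^2\Bigr)\delta ,
\qquad b\in\Z^n,
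\label{ext}
\end{equation}
where $\sum_ab_a$ is even in types $B$ and $D$. Let $D_j$ be the
$\ol{\geh}[t]$-submodule generated by the extremal vector with
$b=(j,0,\ldots,0)$, where $j$ is even in types $B$ and $D$. This is the
Demazure module with crystal $u_{l\La_0}\ot B^{\ot j}$ \cite{KMOTU1}. Here
$B$ is the level $l$ perfect crystal $B(2\ol{\La}_1)\oplus B(0)$ in type $C$
and $B(2\ol{\La}_1)$ in types $B$ and $D$ \cite{KKM}.

Let $\Cat_m=(2m)!/(m!\,(m+1)!)$ be the Catalan number.

\begin{theorem}\label{th:two}
In type $C$ let $m\ge3$. In types $B$ and $D$ let $m\ge9$ be odd. Suppose
$n\ge2m$. Let $u>2n$ be odd, and let $p\ge(2m+3)u$ be prime to $u$. Then
there exist $\nu$ of type $(p,u)$ and $\eta$ such that the coefficient of
$q^0$ in $X(D_{m+1};\nu,\eta)$ is
\begin{align*}
&\Cat_m-m\Cat_{m-1}&&\mbox{in type }C,\\
&\frac{3\,(2m)!}{(m-1)!\,(m+2)!}-m\Cat_{m-1}&&\mbox{in types }B,\ D .
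\end{align*}
These numbers are negative.
\end{theorem}

The first values are $5-6=-1$ for $C^{(1)}_6$ and $11934-12870=-936$ for
$B^{(1)}_{18}$ and $D^{(1)}_{18}$.

\subsection{A face of the Demazure module}

Let $J=I\setminus\{n\}$. The corresponding subalgebra $\geh_J$ has type
$C_n$ in type $C$, and type $D_n$ in types $B$ and $D$. Its roots are
$\epsilon_a-\epsilon_b$ $(a\ne b)$ and $\pm(\delta-\epsilon_a-\epsilon_b)$,
where $a=b$ is allowed only in type $C$. It contains $gl_n$. Let
$\mathfrak{p}$ be the span of the root vectors for the roots
$\delta-\epsilon_a-\epsilon_b$.

Let $V_J$ be the $\geh_J$-module generated by the highest weight vector of
$V(l\La_0)$. It is the sum of the weight spaces whose weights lie in
$l\La_0-\sum_{i\in J}\Z\alpha_i$. These weights have the form
\[
[x]=l\La_0+\sum_ax_a\epsilon_a-\tfrac12|x|\,\delta,\qquad
x\in\Z_{\ge0}^n,\quad|x|=\sum_ax_a .
\]
We use the known branching rule for rectangular representations \cite{O}:
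\begin{equation}
V_J=\bigoplus_\theta S_\theta\qquad\mbox{as a $gl_n$-module.}
\label{branch}
\end{equation}
Here $S_\theta$ is the irreducible polynomial module of shape $\theta$, and
its weight $x$ corresponds to $[x]$. The shapes have at most $n$ rows and at
most two columns. In type $C$ all rows have length $2$. In types $B$ and $D$
both columns have even length.

\begin{lemma}\label{le:face}
Let $j=m+1$, with $m$ and $n$ as in Theorem \ref{th:two}. The module
$D_j\cap V_J$ has no constituent with $|\theta|>2j$. Its part with
$|\theta|=2j$ is $S_{(2^{m+1})}$. Its part with $|\theta|=2m$ is $S_{(2^m)}$
in type $C$ and $S_{(2^{m-1},1,1)}$ in types $B$ and $D$.
\end{lemma}

\Proof
The classical weights of $D_j$ lie in the convex hull of
$\ol{W}(2j\epsilon_1)$. So $[x]$ can be a weight of $D_j$ only if
$|x|\le2j$.

Suppose the extremal weight (\ref{ext}) occurs in $D_j$ and
$b_a-b_{a'}\ge2$. The root
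$\epsilon_{a'}-\epsilon_a+(b_a-b_{a'}-1)\delta$ is positive, and its coroot
takes the value $-2$ on (\ref{ext}). Hence the reflected extremal weight
also occurs in $D_j$. It is obtained by moving one unit from $b_a$ to
$b_{a'}$. Starting from $(j,0,\ldots,0)$ we reach $b=(1^j)$. So $[(2^j)]$ is
a weight of $D_j$.

Write $D_j=V_w(l\La_0)$. By (\ref{rec}), the elements of $\B_w(l\La_0)$ with
weights in $V_J$ are those obtained by using only the letters of $J$ in a
reduced word for $w$. They form a Demazure crystal for $\geh_J$. The
corresponding Demazure module of $\geh_J$ is contained in $D_j\cap V_J$ and
has the same character, so the two coincide. Its generator has an extremal
weight $[x]$, where $x$ is a permutation of some $(2^s)$. By the two
preceding paragraphs $s=j$. As $D_j$ is $gl_n$-stable,
\[
D_j\cap V_J=U(\mathfrak{p})\,S_{(2^j)} .
\]
The dual of $\mathfrak{p}$ is a polynomial $gl_n$-module. Hence every
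constituent $S_\theta$ satisfies $\theta\subset(2^j)$. In (\ref{branch}) there
is just one such shape of size $2m$, namely the one stated. It occurs
because $U(\mathfrak{p})S_{(2^j)}$ contains the highest weight vector, which
forces $\mathfrak{p}\,S_{(2^j)}\ne0$.
\qed

\subsection{Proof of Theorem \ref{th:two}}

Define $0<t_1<\cdots<t_n<3/2$ by
\[
t_a=\frac au,\quad t_{2m+1-a}=1-\frac au\quad(1\le a\le m),
\qquad t_a=1+\frac au\quad(a>2m).
\]
Let $\langle h_a,\nu\rangle=t_{a+1}-t_a$ for $1\le a<n$. Let
$\langle h_0,\nu\rangle=t_1$ in type $C$ and $t_1+t_2$ in types $B$ and $D$.
These nodes contribute $2t_n$, $t_n$ and $t_{n-1}+t_n$ to
$\langle c,\nu\rangle$ in types $B$, $C$ and $D$ respectively. Each of these
is less than $3$, and $h_n$ has coefficient $1$ in $c$. We can therefore
choose $\langle h_n,\nu\rangle$ so that $\nu$ is of type $(p,u)$, and then
\begin{equation}
\langle h_n,\nu\rangle>2m .
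\label{big}
\end{equation}

On $\nu$, the positive coroots of $\geh_J$ take the values $t_b\pm t_a$
$(a<b)$ and, in type $C$, also $t_a$. Since $u>2n$, the only integers among
them are $t_a+t_{2m+1-a}=1$. So the positive roots of $\geh_J$ in
$\Delta(\nu)$ are
\[
\beta_a=\delta-\epsilon_a-\epsilon_{2m+1-a}\qquad(1\le a\le m).
\]
They are mutually orthogonal simple roots of $\Delta(\nu)$.

Put $x=(1^{2m},0^{n-2m})$ and $\eta=\nu+[x]$. The weight $[x]$ is dominant,
so $\eta$ satisfies the condition of section 1.2. We have
$\langle\beta_a^\vee,[x]\rangle=0$, whence
$\langle\beta_a^\vee,\eta\rangle=1$.

Any other simple root $\gamma$ of $\Delta(\nu)$ involves $\alpha_n$. By
(\ref{big}) it satisfies $\langle\gamma^\vee,\eta\rangle>2m$. Also
$(\nu,\gamma')\ge1/2$ for every positive $\gamma'\in\Delta(\nu)$. If a
reduced expression of $y$ involves such a $\gamma$, then (\ref{E}) gives
$2E(y)>2m$. On the other hand, $|\eta-\nu|^2$ equals $-m$ in type $C$ and
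$-2m$ in types $B$ and $D$. Thus $|y\eta-\nu|^2>0=|l\La_0|^2$, and
$y\eta-\nu$ is not a weight of $V(l\La_0)$.

The coefficient of $q^0$ is therefore
\[
\sum_{A\subset\{1,\ldots,m\}}(-1)^{|A|}\dim\,(D_{m+1})_{[x_A]},
\]
where $x_A$ is obtained from $x$ by changing the entries at $a$ and
$2m+1-a$ to $2$ for each $a\in A$. Note that $|x_A|=2m+2|A|$.

We apply Lemma \ref{le:face}. The terms with $|A|\ge2$ vanish. Each of the
$m$ terms with $|A|=1$ is minus the Kostka number
\[
K_{(2^{m+1}),\,(2,2,1^{2m-2})}=K_{(2^{m-1}),\,(1^{2m-2})}=\Cat_{m-1}.
\]
The term with $A=\emptyset$ is the number of standard tableaux of shape
$(2^m)$ in type $C$, and of shape $(2^{m-1},1,1)$ in types $B$ and $D$. This
gives the stated values.

The ratio of the first term to $\Cat_{m-1}$ is
\[
\frac{4m-2}{m+1}\quad\mbox{in type }C,\qquad
\frac{6m(2m-1)}{(m+1)(m+2)}\quad\mbox{in types }B,\ D .
\]
It is less than $m$ when $(m-1)(m-2)>0$ and $(m-1)(m-8)>0$ respectively.
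\qed

\begin{remark}\rm
Write $D_{m+1}=V_w(l\La_0)$ and let $l'\ge0$. The same coefficient occurs in
\[
X\bigl(V_w(l\La_0+l'\La_n);\,\nu,\,\eta+l'\La_n\bigr).
\]
Indeed, $\La_n$ is orthogonal to the roots of $\geh_J$. So by (\ref{rec}) the
face in Lemma \ref{le:face} is only shifted by $l'\La_n$, and the difference
$|\eta-\nu|^2-|\La|^2$ is unchanged. Negative coefficients thus occur for
integrable modules of every level at least $l$.
\end{remark}

\section{Discussion}

At integral levels the alternating sum (\ref{unitary}) counts restricted
paths. We have seen that the sum (\ref{X}) with $\nu$ admissible need not
count anything, although its limit is a branching function. In the cases of
Corollary \ref{co:neg} and Theorem \ref{th:two}, no choice of local energies
gives a one dimensional sum equal to (\ref{X}). Nor can the signs in the
formula of Kac and Wakimoto be removed by an involution that preserves the
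Demazure truncations and has only positive fixed points. A sign free
description of these branching functions must use other truncations.

Our results fall short of a classification. The method of section 3 stops
at $N=4$. For $N=3$ and $r\ge3$ the series (\ref{F}) is positive, because
\[
\frac{1}{(1-q)^2}\left(\frac1{1-q}-3q\right)=1+\frac{q^3}{(1-q)^3}.
\]
We have not decided whether the sums $X(D(\la);\nu,\eta)$ are always positive
for $sl_3,\ldots,sl_7$ and $so_8$. Nor have we decided this for $\la$ a
multiple of one fundamental weight, since the weights $\la$ in section 3 are
regular. Finally, in all our examples $\nu$ lies close to several
non-integral walls. It would be interesting to find the exact condition on
$\nu$ under which (\ref{X}) is positive for every Demazure module.

\end{document}
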